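\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mI}{\mathcal I}
\newcommand{\mK}{\mathcal K}
\newcommand{\mM}{\mathcal M}
\newcommand{\mP}{\mathcal P}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\mT}{\mathcal T}
\newcommand{\mU}{\mathcal U}
\newcommand{\mX}{\mathcal X}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Norm}{Norm}
\numberwithin{equation}{section}

\title[Prescribed facets, symmetry type and group]{Polytopes with prescribed facets, symmetry type and simple automorphism group}
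\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The symmetry type graph of an abstract polytope is the quotient of its flag graph by its automorphism group. We show that the facets, the symmetry type graph and the automorphism group of a finite polytope can be prescribed at the same time. Let $\mP$ be a finite or infinite polytope of rank $n\ge3$ whose facets are finite and non-degenerate (for instance, lattices), and let $G_0$ be a group of automorphisms of $\mP$ with finitely many flag orbits. Then every finite simple group of sufficiently large rank is the full automorphism group of a finite polytope with the same facets as $\mP$ and with symmetry type graph $\mP/G_0$. As a consequence, every finite premaniplex of rank at least $3$ is realised with every such group. For each two-orbit type we determine exactly which regular polytopes can serve as the facets.
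\end{abstract}

\maketitle

\section{Introduction}

An abstract polytope of rank $n$ is determined by its flag graph, which is $n$-valent and properly edge-coloured. Flag graphs are examples of the maniplexes of Wilson \cite{Wil}. The quotient of a maniplex by its automorphism group is called its symmetry type graph. This quotient has one vertex for a regular polytope and two for a chiral one.

Three existence questions run through the study of symmetric polytopes. Which graphs are symmetry type graphs? Which polytopes are the facets of a polytope of a given symmetry type? Which groups, and in particular which finite simple groups, are the automorphism groups of such polytopes?

Pellicer, Poto\v{c}nik and Toledo \cite{PPT} answered the first question for maniplexes with two flag orbits. In high rank, the published answers to the other two mostly concern regular and chiral polytopes, and treat one family of facets or of groups at a time.

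Here we treat the three questions together, in every rank $n\ge3$. Suppose that a symmetry type and a choice of finite facets are compatible, in the weak sense that they occur together in some polytope, possibly infinite and possibly with additional symmetry. Under a mild condition on the facets, we prove that they occur together, with no additional symmetry, in a finite polytope whose automorphism group is any given finite simple group of large enough rank (see Theorem~\ref{theo:main}). This includes the alternating groups and all families of classical groups over all finite fields.

Neither hypothesis can be dropped. For two-orbit polytopes with regular facets the condition on the facets is necessary, and simple groups of bounded rank yield two-orbit polytopes of bounded rank only. On the other hand, we do not control the vertex-figures, and we make no attempt to optimise the bound on the rank of the group.

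Section~\ref{sec:basic} contains the definitions, the main results and an account of earlier work. Section~\ref{sec:simple} collects what we need about simple groups. In Section~\ref{sec:tree} the problem is translated into one about a group acting on a tree. Section~\ref{sec:voltage} provides a voltage assignment that singles out one vertex of a Cayley graph, and in Section~\ref{sec:last} we use it to build the polytopes.

\section{Basic notions}\label{sec:basic}

\subsection{Maniplexes}

Let
\[
W=\langle r_0,\dots,r_{n-1}\mid r_i^2=1,\ (r_ir_j)^2=1\text{ for }|i-j|\ge2\rangle ,
\]
and put $W_{[k,m]}=\langle r_i: k\le i\le m\rangle$, which is trivial if $k>m$. An \emph{$n$-premaniplex} is a set, whose elements are called \emph{flags}, with a transitive right action of $W$. We regard it as a connected graph in which $\Phi$ is joined to $\Phi r_i$ by an edge of colour $i$, this being a semi-edge if $\Phi r_i=\Phi$. It is a \emph{maniplex} if $\Phi,\Phi r_0,\dots,\Phi r_{n-1}$ are distinct for every $\Phi$.

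The \emph{facets} of a premaniplex $\mM$ are the orbits of $W_{[0,n-2]}$, regarded as premaniplexes of rank $n-1$. The permutation group that $W$ induces on the flags is the \emph{monodromy group} $\Mon(\mM)$. A \emph{covering} is a $W$-equivariant map of premaniplexes, and an \emph{automorphism} is a bijective covering of $\mM$ onto itself. Automorphisms are written on the left. The group $\Aut(\mM)$ acts freely on the flags, and for $G_0\le\Aut(\mM)$ the orbits of $G_0$ form a premaniplex $\mM/G_0$.

\subsection{Polytopes}

Our reference for abstract polytopes is \cite{ARP}. We identify an $n$-polytope with its flag graph, which is an $n$-maniplex with the same automorphism group. Its vertices are the orbits of $W_{[1,n-1]}$, and two faces are incident when they share a flag. By strong flag-connectedness, every polytope satisfies
\begin{equation}\label{eq:pip}
\Phi W_{[0,m]}\cap\Phi W_{[k,n-1]}=\Phi W_{[k,m]}\qquad\text{for all flags $\Phi$ and all }0\le k,m\le n-1 .
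\end{equation}
Conversely, Garza-Vargas and Hubard \cite{GH} proved that a maniplex satisfying \eqref{eq:pip} is a polytope (see also \cite{HM}). Note that \eqref{eq:pip} is trivial when $k=0$ or $m=n-1$.

\begin{definition}
A polytope $\mK$ is \emph{non-degenerate} if
\begin{enumerate}
\item[(D1)] only the identity automorphism of $\mK$ fixes every facet of $\mK$, and
\item[(D2)] no vertex of $\mK$ is incident with every facet of $\mK$.
\end{enumerate}
\end{definition}

If the face poset of $\mK$ is a lattice, then each face is the meet of the facets above it, and $\mK$ is non-degenerate. In particular, convex polytopes are non-degenerate.

Regular polytopes correspond to string C-groups \cite[Section 2E]{ARP}. If $\mK$ is a regular $k$-polytope, then its flags can be identified with the elements of $A=\Mon(\mK)\cong\Aut(\mK)$. Write
\begin{equation}\label{eq:A}
A'=\langle r_0,\dots,r_{k-2}\rangle,\qquad A''=\langle r_1,\dots,r_{k-1}\rangle .
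\end{equation}
Then (D1) says that $A'$ contains no non-trivial normal subgroup of $A$, and (D2) says that $A\ne A'A''$.

\subsection{Symmetry type graphs}\label{sec:stg}

The \emph{symmetry type graph} of $\mM$ is the premaniplex $\mM/\Aut(\mM)$. If it has $k$ flags, then $\mM$ is a \emph{$k$-orbit} maniplex. For $\mI\subsetneq\{0,\dots,n-1\}$, the premaniplex $2^n_\mI$ has two flags, which $r_i$ fixes if $i\in\mI$ and interchanges otherwise. Polytopes of type $2^n_\emptyset$ are called \emph{chiral}. As in \cite{PPT}, a \emph{bi-colouring consistent with $\mI$} assigns one of two colours to each flag, in such a way that $\Phi$ and $\Phi r_i$ receive the same colour exactly when $i\in\mI$.

By the \emph{rank} of a non-abelian finite simple group we mean its degree if it is alternating, its Lie rank if it is of Lie type, and $0$ otherwise. The following is our main theorem. It is proved, together with its corollaries, in Section~\ref{sec:last}.

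\begin{theorem}\label{theo:main}
Let $n\ge3$, and let $\mP$ be a finite or infinite $n$-polytope whose facets are finite and non-degenerate. Let $G_0\le\Aut(\mP)$ be such that $\mX=\mP/G_0$ is finite. Then for every finite simple group $G$ of sufficiently large rank there is a finite $n$-polytope $\mQ$ such that
\begin{enumerate}
\item $\Aut(\mQ)\cong G$;
\item the symmetry type graph of $\mQ$ is $\mX$;
\item if a flag of $\mQ$ and a flag of $\mP$ project to the same flag of $\mX$, then the facets containing them are isomorphic.
\end{enumerate}
\end{theorem}

For example, $\mP$ may be any convex polytope, or any periodic face-to-face tiling of Euclidean space by convex polytopes. The existence of $\mP$ places no restriction on $\mX$, as the next statement shows.

\begin{corollary}\label{cor:all}
Let $\mX$ be a finite premaniplex of rank $n\ge3$. Every finite simple group of sufficiently large rank is the automorphism group of a finite $n$-polytope with symmetry type graph $\mX$. Moreover, if $\mK$ is a finite non-degenerate regular $(n-1)$-polytope that covers every facet of $\mX$, then all facets can be taken isomorphic to $\mK$.
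\end{corollary}

For two flag orbits we obtain a characterisation.

\begin{corollary}\label{cor:two}
Let $n\ge3$, let $\mI\subsetneq\{0,\dots,n-1\}$, and let $\mK$ be a finite regular $(n-1)$-polytope. The following are equivalent.
\begin{enumerate}
\item $\mK$ is non-degenerate and has a bi-colouring consistent with $\mI\setminus\{n-1\}$.
\item Every finite simple group of sufficiently large rank is the automorphism group of a polytope of type $2^n_\mI$ whose facets are all isomorphic to $\mK$.
\item Infinitely many non-abelian finite simple groups are automorphism groups of such polytopes.
\end{enumerate}
\end{corollary}

The facets need not be regular. Cunningham and Pellicer \cite{CP14} showed that every finite chiral polytope $\mK$ with regular facets is the facet of a finite chiral polytope. If $\mK$ is non-degenerate, Theorem~\ref{theo:main} shows that the automorphism group of the extension can be any finite simple group of large rank.

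Whether every premaniplex is a symmetry type graph is Problem~12 of \cite{CP18}. Chiral polytopes of all ranks were constructed in \cite{Pel}, and two-orbit maniplexes of all types in \cite{PPT}. Moch\'an \cite{Moc} proved that the latter can be chosen to be polytopes when $|\mI|=n-2$, and two-orbit polytopes are studied through right-angled Coxeter groups in \cite{PT}. Lek\v{s}e \cite{Lek} realised every finite premaniplex of rank $3$ or $4$ by a finite maniplex. Corollary~\ref{cor:all} contains the affirmative answer for finite premaniplexes of every rank $n\ge3$, but our concern is the control of the group and of the facets.

In rank $3$ the simple automorphism groups are known for regular polyhedra, by work of Nuzhin and Mazurov (see \cite{Lee}), for chiral polyhedra \cite{LL}, and for edge-transitive maps \cite{Jon}. Regular polytopes of high rank have been constructed for particular families, such as the alternating groups (see \cite{Lee}) and orthogonal groups in characteristic $2$ \cite{BFL}. The closest predecessor of Theorem~\ref{theo:main} is due to Conder, Hubard and O'Reilly-Regueiro \cite{CHO}. They obtained all sufficiently large alternating and symmetric groups as automorphism groups of chiral polytopes of any given high rank, with simplices as facets.

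Several ingredients of the proof have earlier sources. Breaking symmetry with a set that has trivial stabiliser is an idea used in \cite{PPT}. The action of a group on the homology of a quotient of a tree is used for a related purpose in \cite{PS} and \cite{Lek}. Reaching all large degrees by joining copies of a few permutation representations is the method of Higman and Conder \cite{Con}, and classical groups were obtained by perturbing such representations in \cite{LTW}. Our group-theoretic result, Theorem~\ref{theo:group}, is related to Wilton's theorem on separating subgroups of free groups in alternating quotients \cite{Wilton}, and to King's theorem on simple quotients of free products \cite{King}.

\section{Finite simple groups}\label{sec:simple}

To treat alternating and classical groups together, we call any of the following a \emph{space}:
\begin{itemize}
\item a finite set, whose \emph{dimension} is its cardinality;
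\item a finite vector space;
\item a finite vector space with a non-degenerate alternating or Hermitian form, or with a quadratic form whose polar form is non-degenerate.
\end{itemize}
For spaces of the same kind, $\oplus$ denotes disjoint union, direct sum or orthogonal sum, respectively. Let $G(V)$ be the commutator subgroup of the group of all permutations, linear automorphisms or isometries of $V$, acting on the right. We regard $G(V_1)$ as the subgroup of $G(V_1\oplus V_2)$ acting trivially on $V_2$.

We use the following standard facts \cite{Tay,Ste}. If $\dim V\ge8$, then $G(V)$ is an alternating group or one of $\SL(V)$, $\mathrm{Sp}(V)$, $\mathrm{SU}(V)$, $\Omega(V)$. It is perfect, each proper normal subgroup is central, and it is generated by two elements. Its centre consists of scalars, and is trivial if $V$ is a set. Every finite simple group of large rank is the quotient of some $G(V)$ by its centre, with $\dim V$ at least that rank.

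\begin{lemma}\label{lem:decomp}
Let $m$ and $m'$ be coprime odd positive integers. Every space $V$ of sufficiently large dimension is isomorphic to the sum of $m$ copies of a space $Y$ and $m'$ copies of a space $Y'$, both of dimension at least $8$. An even permutation of the copies of $Y$, or of the copies of $Y'$, lies in $G(V)$.
\end{lemma}

\begin{proof}
Every large integer is of the form $my+m'y'$ with $y,y'\ge8$. Apply this to $\dim V$, or to $\frac12\dim V$ for those kinds of space whose dimension must be even. Except for quadratic forms, a space of a given kind is determined by its dimension. There are two quadratic spaces of each admissible dimension, distinguished by the discriminant or the Arf invariant. Since $m'$ is odd, replacing $Y'$ by the other space of the same dimension changes the invariant of the sum. One of the two choices therefore gives $V$. The last assertion holds because the alternating group is the commutator subgroup of the symmetric group.
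\end{proof}

\begin{lemma}\label{lem:glue}
If $V=V_1\oplus V_2\oplus V_3$, with all summands of dimension at least $8$, then $G(V)$ is generated by $G(V_1\oplus V_2)$ and $G(V_2\oplus V_3)$.
\end{lemma}

\begin{proof}
If $V$ is a set, then $G(V)$ is generated by the $3$-cycles through two given points of $V_2$. If $V$ is a vector space without a form, choose a basis adapted to the decomposition. The elementary matrices generate $\SL(V)$, and each one that links $V_1$ with $V_3$ is a commutator of two that involve a basis vector of $V_2$.

Otherwise, choose a hyperbolic pair $e,f$ in $V_2$. Let $R_e(V)$ be the group of isometries that fix $e$ and act trivially on $e^\perp/\langle e\rangle$. This is the unipotent radical of the stabiliser of $\langle e\rangle$ in $G(V)$. Writing $fg\equiv f+v_g \pmod{\langle e\rangle}$ with $v_g\in\langle e,f\rangle^\perp$, we obtain an epimorphism $g\mapsto v_g$ from $R_e(V)$ onto $\langle e,f\rangle^\perp$. Its kernel acts trivially on $\langle e,f\rangle^\perp$, and so lies in $R_e(V_2)$. Hence $R_e(V)$ is generated by $R_e(V_1\oplus V_2)$ and $R_e(V_2\oplus V_3)$, and the same holds for $f$.

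The group $\langle R_e(V),R_f(V)\rangle$ is normalised by the common Levi complement of the stabilisers of $\langle e\rangle$ and $\langle f\rangle$, and hence by both stabilisers. These are distinct maximal subgroups. So the group is normal in $G(V)$, and it equals $G(V)$ because it is not central.
\end{proof}

The next proposition explains why our results require groups of large rank.

\begin{proposition}\label{pro:bound}
Let $\mM$ be a finite $k$-orbit $n$-maniplex. If $\Aut(\mM)$ has trivial centre and embeds in $\GL_d(F)$ for some field $F$, then $n<3(kd)^2$.
\end{proposition}

\begin{proof}
The group $\Mon(\mM)$ centralises the free action of $\Aut(\mM)$ on the flags. It therefore embeds in $\Aut(\mM)\wr\Sym(k)\le\GL_{kd}(F)$. No $r_i$ is central in $\Mon(\mM)$, since it would then be a non-trivial central automorphism.

Let $D_j$ be the algebra of $kd\times kd$ matrices that commute with $r_0,\dots,r_{j-1}$. For $0\le j\le n-3$, the element $r_{j+1}$ lies in $D_j$. It fails to commute with $r_j$ or with $r_{j+2}$, so it does not lie in $D_{j+3}$. Thus $D_0\supsetneq D_3\supsetneq\dots\supsetneq D_{3\lfloor n/3\rfloor}\ne0$, and $\lfloor n/3\rfloor<(kd)^2$.
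\end{proof}

Simple groups of bounded rank have faithful representations of bounded dimension. Together with Corollary~\ref{cor:all}, this gives the following dichotomy. A family of non-abelian finite simple groups yields chiral polytopes of every rank $n\ge 3$ if the ranks of its members are unbounded, and of only finitely many ranks otherwise.

\section{The maniplex $\mU$}\label{sec:tree}

\subsection{A tree of facets}

The \emph{facet graph} $\Delta(\mM)$ of an $n$-premaniplex $\mM$ has the facets of $\mM$ as vertices and the orbits of $W_{[0,n-3]}$ as darts. A dart begins at the facet that contains it, and its inverse is its image under $r_{n-1}$. The darts beginning at a facet $\mK$ are thus the facets of $\mK$. The facet graph of a polytope has no loops or semi-edges.

Let $\mP$, $G_0$ and $\mX$ be as in Theorem~\ref{theo:main}, and let $\mT$ be the universal covering tree of $\Delta(\mP)$. We define a maniplex $\mU$ whose flags are the pairs $(\Phi,d)$, where $\Phi$ is a flag of $\mP$ and $d$ is a dart of $\mT$ lying over the dart that contains $\Phi$. Put
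\begin{align*}
(\Phi,d)r_i&=(\Phi r_i,d)\quad\text{for } i\le n-3,\\
(\Phi,d)r_{n-2}&=(\Phi r_{n-2},d'),\\
(\Phi,d)r_{n-1}&=(\Phi r_{n-1},d^{-1}),
\end{align*}
where $d'$ is the unique dart that begins at the same vertex as $d$ and lies over the dart containing $\Phi r_{n-2}$. Then $\Delta(\mU)=\mT$, and the covering $\mU\to\mP$ restricts to an isomorphism on every facet.

The maniplex $\mU$ satisfies \eqref{eq:pip}. Indeed, for $m\le n-2$ we may project to $\mP$, apply \eqref{eq:pip} there, and lift the resulting path back within the facet of $\Phi$.

Let $\Gamma=\Aut(\mU)$.

\begin{lemma}\label{lem:tree}
With the notation above, the following hold.
\begin{enumerate}
\item If $N\le\Gamma$ acts freely on the vertices and on the edges of $\mT$, then $\mU\to\mU/N$ restricts to an isomorphism on every facet, and $\Aut(\mU/N)=\Norm_\Gamma(N)/N$.
\item There is a subgroup $H$ of finite index in $\Gamma$ whose orbits are the fibres of $\mU\to\mX$.
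\item All valencies in $\mT$ are finite and at least $3$. The group $\Gamma$ acts faithfully on $\mT$, with finite vertex stabilisers and finitely many orbits on vertices.
\item For every flag $\Phi$ of $\mU$ and $1\le k\le n-1$, the stabiliser $\Lambda$ of the set $\Phi W_{[k,n-1]}$ is finitely generated and has infinite index in $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) No non-trivial element of $N$ preserves a facet, which gives the first claim. The tree $\mT$ is the universal cover of $\Delta(\mU/N)=\mT/N$, and $\mU$ is recovered from $\mU/N$ by the construction above. An automorphism of $\mU/N$ induces one of $\mT/N$, which lifts to $\mT$. Acting on the two coordinates, we obtain a lift to $\mU$. Since $\Gamma$ acts freely on flags, the lifts of the identity are the elements of $N$. Hence all lifts normalise $N$. Conversely, every element of $\Norm_\Gamma(N)$ projects to $\mU/N$.

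(2) We have $\mP=\mU/N_0$, where $N_0$ is the group of covering transformations of $\mT\to\Delta(\mP)$. By (1), we may take for $H$ the group of all lifts of elements of $G_0$. It has finite index because it has finitely many flag orbits and $\Gamma$ acts freely.

(3) A facet $\mK$ is finite and has rank at least $2$. Each of its vertices lies in at least two of its facets, so by (D2) it has at least three facets. The stabiliser of $\mK$ embeds in the finite group $\Aut(\mK)$. An element acting trivially on $\mT$ fixes all facets of $\mK$, and is trivial by (D1). There are finitely many orbits by (2).

(4) The set $\Phi W_{[k,n-1]}$, with its edges of colours $k,\dots,n-1$, is a connected locally finite graph. The group $\Lambda$ acts on it freely and with finitely many orbits, so $\Lambda$ is finitely generated.

Moreover, $\Lambda$ preserves $v=\Phi W_{[1,n-1]}$, and hence the subtree $\mT_v$ formed by the facets and darts that meet $v$. Let $\mK$ be the facet of $\Phi$. By \eqref{eq:pip}, the set $v\cap\mK$ is a vertex of $\mK$, so by (D2) some dart at $\mK$ is not in $\mT_v$. The branch of $\mT$ beyond this dart contains vertices arbitrarily far from $\mT_v$. Thus $\Lambda$ has infinitely many orbits on $\mT$, and has infinite index.
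\end{proof}

\begin{proposition}\label{pro:cosets}
There are cosets $C_1,\dots,C_r$ of finitely generated subgroups of infinite index in $\Gamma$, none containing $1$, with the following property. If a subgroup $N$ of finite index contains no conjugate of an element of $C_1\cup\dots\cup C_r$, then $N$ acts freely on the vertices and edges of $\mT$, and $\mU/N$ is a finite polytope.
\end{proposition}

\begin{proof}
Choose a representative of each $\Gamma$-orbit of vertices and of edges of $\mT$. For each non-trivial $\gamma$ that stabilises one of them, put $\{\gamma\}$ on the list. This makes $N$ act freely.

Next, for a flag $\Phi$, a flag $\Psi$ in the same facet, and $1\le k\le n-1$, let
\[
C(\Phi,\Psi,k)=\{\gamma\in\Gamma:\gamma\Psi\in\Phi W_{[k,n-1]}\}.
\]
This set is empty or a right coset of the group $\Lambda$ in Lemma~\ref{lem:tree}(4). Up to conjugation there are finitely many such sets. Put on the list one from each class of those that are non-empty and do not contain $1$.

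We verify \eqref{eq:pip} in $\mU/N$ for $m\le n-2$ and $k\ge1$. Let $\Psi\in\Phi W_{[0,m]}$, and suppose that $\nu\Psi\in\Phi W_{[k,n-1]}$ for some $\nu\in N$. Then $N$ meets $C(\Phi,\Psi,k)$, so this set contains $1$. Thus $\Psi\in\Phi W_{[k,n-1]}$, and \eqref{eq:pip} in $\mU$ gives $\Psi\in\Phi W_{[k,m]}$, as required.

Finally, $r_{n-1}$ fixes no flag of $\mU/N$, since $N$ inverts no edge of $\mT$. By \eqref{eq:pip} with $m=n-2$ and $k=n-1$, it therefore moves every flag out of its facet. As the facets are maniplexes, $\mU/N$ is a maniplex, and hence a polytope.
\end{proof}

\subsection{Regular covers}

The next lemma will supply the polytope $\mP$ for Corollary~\ref{cor:all}. It combines the mixing argument of Monson and Schulte \cite{MS} with the polytope $\hat2^{\mK}$ used in \cite{PPT}. We say that a regular $k$-polytope $\mK$, with $k\le n$, is \emph{compatible} with an $n$-premaniplex $\mX$ if every word in $r_0,\dots,r_{k-1}$ that acts trivially on $\mK$ also acts trivially on $\mX$.

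\begin{lemma}\label{lem:cover}
Let $\mX$ be a finite $n$-premaniplex, let $1\le k<n$, and let $\mK$ be a finite non-degenerate regular $k$-polytope compatible with $\mX$. Then $\mK$ is the facet of a finite non-degenerate regular $(k+1)$-polytope compatible with $\mX$.
\end{lemma}

\begin{proof}
Let $A$, $A'$ and $A''$ be as in \eqref{eq:A}. Let $\hat A=\ZZ_2^{A'\backslash A}\rtimes A$, and let $r_k\in\hat A$ be the characteristic function of the coset $A'$. Then $r_k$ commutes with $A'$, and $r_0,\dots,r_k$ generate $\hat A$. Let $A^+\le\hat A\times\Sym(\mX)$ be generated by the pairs $(r_i,r_i)$ for $0\le i\le k$. By compatibility, the first $k$ of them generate a copy of $A$.

Summing coordinates gives an epimorphism $A^+\to\hat A\to A\times\ZZ_2$ onto a string C-group of rank $k+1$, and it is injective on this copy of $A$. By the quotient criterion \cite[Theorem 2E17]{ARP}, $A^+$ is a string C-group. Its polytope has facets $\mK$ and is compatible with $\mX$.

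A normal subgroup of $A^+$ contained in $A$ maps isomorphically onto a normal subgroup of $\hat A$ contained in $A$. The latter centralises $\ZZ_2^{A'\backslash A}$, so it is trivial by (D1) for $\mK$. This proves (D1).

Every element of $\langle r_1,\dots,r_k\rangle A\subseteq\hat A$ has the form $xa$, with $a\in A$ and with $x$ supported on the cosets contained in $A'A''$. Since $A'A''\ne A$, this product is not all of $\hat A$. The corresponding product is then not all of $A^+$, which proves (D2).
\end{proof}

\section{Voltage construction}\label{sec:voltage}

In this section $\mT$ is any locally finite tree with all valencies at least $3$, and $\Gamma\le\Aut(\mT)$ has finite vertex stabilisers and finitely many orbits on vertices. We fix a subgroup $H$ of finite index, and cosets $C_i=\Lambda_i\gamma_i$ for $1\le i\le r$. Each $\Lambda_i$ is finitely generated and of infinite index, and $1\notin C_i$.

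The group $\Gamma$ is finitely presented and has a free subgroup of finite index \cite[II.2.6]{Ser}. By a theorem of M.~Hall \cite{Hall}, every finitely generated subgroup of a free group is an intersection of subgroups of finite index, and this property passes to finite extensions. Consequently:
\begin{itemize}
\item[$(*)$] a finite union of cosets of finitely generated subgroups of $\Gamma$ that does not contain $1$ is disjoint from some normal subgroup of finite index.
\end{itemize}

Fix a finite generating set $S=S^{-1}$ of $\Gamma$ and a finite set of defining relators that includes the words $ss^{-1}$. If $\Gamma$ acts on the right on a set $X$, we call $(x,s)\in X\times S$ a \emph{dart} from $x$ to $xs$. A \emph{voltage assignment} on $X$ with values in a group $Q$ is a map $\sigma\colon X\times\Gamma\to Q$ such that
\[
\sigma(x,\gamma\gamma')=\sigma(x,\gamma)\,\sigma(x\gamma,\gamma').
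\]
A labelling of the darts by elements of $Q$ extends to a voltage assignment exactly when the product of the labels is trivial along every walk that spells a relator. The restriction of $\sigma(x,\cdot)$ to the stabiliser of $x$ is a homomorphism. A quotient group of $\Gamma$ is regarded as a $\Gamma$-set under right multiplication.

\begin{lemma}\label{lem:theta}
There are normal subgroups $L\le L_0$ of $\Gamma$, where $L_0$ has finite index, lies in $H$ and meets no $C_i$, such that $\Theta=\Gamma/L$ and $T=L_0/L$ have the following properties.
\begin{enumerate}
\item $T\cong\ZZ^b$ with $b\ge2$, and no element of $\Theta\setminus T$ centralises $T$.
\item The image of each $\Lambda_i\cap L_0$ in $T$ has rank less than $b$.
\item There are a voltage assignment $\tau$ on $\Theta$ with values in $\ZZ$, non-zero on only finitely many darts, and an element $w\in L$ with $\tau(1,w)=1$.
\end{enumerate}
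\end{lemma}

\begin{proof}
Subdivide every edge of $\mT$ once, so that $\Gamma$ preserves the bipartition of $\mT$. Being finitely generated, $\Lambda_i$ preserves a subtree $\mT_i$ on whose edges it has finitely many orbits. As $\Lambda_i$ has infinite index, some edge $e_i$ is not in $\mT_i$. The set $C_i'=\{\gamma:\gamma e_i\in\mT_i\}$ is a finite union of cosets of $\Lambda_i$ and does not contain $1$.

By $(*)$, there is a normal subgroup $L_0\le H$ of $\Gamma$, of finite index, that acts freely on $\mT$ and avoids all $C_i$ and $C_i'$. Then $L_0$ is the fundamental group of the finite connected graph $R=\mT/L_0$. Put $L=[L_0,L_0]$, so that $T=H_1(R;\ZZ)$. All valencies in $R$ are at least $2$ and some are at least $3$. Hence the Euler characteristic $\chi(R)=1-b$ is negative.

We claim that $\chi(F)>\chi(R)$ for every proper subgraph $F$ of $R$. This is clear if $F$ is empty. Otherwise
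\[
\chi(R)-\chi(F)=\sum_{v\notin F}\Bigl(1-\tfrac12\deg_Rv\Bigr)-\tfrac12\sum_{v\in F}(\deg_Rv-\deg_Fv)<0,
\]
because some vertex of $F$ is incident with an edge outside $F$.

(1) Suppose that $\gamma\in\Gamma$ acts trivially on $H_1(R;\ZZ)$, and let $F$ be the subgraph of $R$ that it fixes. Comparing the traces of $\gamma$ on chains and on homology gives $\chi(F)=1-b=\chi(R)$. So $F=R$. Thus $\gamma$ is a covering transformation of $\mT\to R$, that is, $\gamma\in L_0$.

(2) The image $F$ of $\mT_i$ in $R$ is connected, and it misses the image of $e_i$ because $L_0\cap C_i'=\emptyset$. The image of $\Lambda_i\cap L_0$ in $T$ lies in $H_1(F;\ZZ)$, whose rank is $1-\chi(F)<b$.

(3) Since $L\ne1$, the graph $\mT/L$ contains a cycle. Let $e$ be an oriented edge of this cycle, and fix a vertex $o$ of $\mT$. Given $\theta\in\Theta$ and $\gamma\in\Gamma$, project the path from $o$ to $\gamma o$ to $\mT/L$ and translate it by $\theta$. Let $\tau(\theta,\gamma)$ be the signed number of times that the resulting walk traverses $e$. This is a voltage assignment. Only finitely many darts have non-zero voltage, because $\Theta$ acts on $\mT/L$ with finite stabilisers. Finally, take a walk that goes from the image of $o$ to the cycle, once around it in the direction of $e$, and back. It represents an element $w\in L$ with $\tau(1,w)=1$.
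\end{proof}

We give $\Theta$ the word metric $d$ defined by $S$, which is invariant under left multiplication. The closed ball with centre $\theta$ and radius $\rho$ is denoted by $B(\theta,\rho)$. Every element of $L$ spells a closed walk at every vertex of $\Theta$. The next lemma is the key step: it finds elements whose walks have non-trivial voltage at one vertex only.

\begin{lemma}\label{lem:local}
There are finite sets $\Theta_0\subset\Theta$ and $J_0\subset L$ with the following property. For every space $E$ with $\dim E\ge8$, there are a voltage assignment $\sigma$ on $\Theta$ with values in $Q=G(E)$ and a subgroup $J\le\langle J_0\rangle$ such that
\begin{enumerate}
\item $\sigma$ is trivial on all darts that begin outside $\Theta_0$;
\item $\sigma(1,J)=Q$, and $\sigma(\theta,J)=1$ for every $\theta\ne1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\rho\ge1$ so that $w$ and the relators have length at most $\rho$, and all darts with non-zero $\tau$-voltage begin in $B(1,\rho)$. Let $g_1=1$, choose $g_2\in\Theta$ with $d(1,g_2)>10\rho$, and put $\rho'=d(1,g_2)+2\rho$ and $D=B(1,\rho')$. Then choose $g_3\in T$ with $d(1,g_3)>10\rho'$ and
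\begin{equation}\label{eq:g3}
g_3cg_3^{-1}\notin D\qquad\text{for all } c\in B(1,2\rho)\setminus T .
\end{equation}
This is possible by Lemma~\ref{lem:theta}(1). Indeed, for $c\notin T$ and $c'\in D$, the solutions $g\in T$ of $gcg^{-1}=c'$ lie in one coset of a subgroup of rank less than $b$. Finitely many such cosets and a finite set cannot cover $\ZZ^b$.

Let $\Theta_0$ be the union of the three balls $B(g_i,2\rho)$. For $h\in\Theta_0$, let $\hat h$ be a shortest word in $S$ representing $h$, and put $w_h=\hat hw\hat h^{-1}\in L$. Let $J_0=\{w_h:h\in\Theta_0\}$. None of these choices depends on $E$.

Now let $q_1,q_2$ generate $Q$, and put $q_3=q_1$. These elements are not central. Label the darts by
\[
\sigma(\theta,s)=\begin{cases}q_i^{\,\tau(g_i^{-1}\theta,\,s)}&\text{if }\theta\in B(g_i,\rho),\\ 1&\text{if $\theta$ lies in none of these balls.}\end{cases}
\]
A walk of length at most $\rho$ meets at most one of the balls $B(g_i,\rho)$. If it starts at $\theta$, spells $\gamma$ and meets the $i$-th ball, then its labels have product $q_i^{\tau(g_i^{-1}\theta,\gamma)}$. Applied to the relators, this shows that $\sigma$ is a voltage assignment, and (1) is clear. Applied to $w$, it shows that $\sigma(g_i,w)=q_i$ and that $\sigma(\theta,w)=1$ for $\theta\notin\Theta_0$. Thus the set
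\[
\Sigma=\{\theta\in\Theta:\sigma(\theta,w)\text{ is not central in }Q\}
\]
satisfies $\{g_1,g_2,g_3\}\subseteq\Sigma\subseteq\Theta_0$.

We claim that $\theta\Sigma=\Sigma$ only for $\theta=1$. A point of $\Sigma$ lies in $D$ exactly when its distance to some point of $\Sigma$ belongs to the interval $(4\rho,2\rho']$. So if $\theta\Sigma=\Sigma$, then $\theta$ preserves both $\Sigma\cap D$ and $\Sigma\cap B(g_3,2\rho)$. It follows that $\theta=\theta g_1\in D$ and $g_3^{-1}\theta g_3\in B(1,2\rho)$. By \eqref{eq:g3}, we have $\theta\in T$. But $\theta$ has finite order, since it preserves a non-empty finite subset of $\Theta$. Hence $\theta=1$.

Let $\varphi_\theta$ be the restriction of $\sigma(\theta,\cdot)$ to $\langle J_0\rangle$. This is a homomorphism, and
\begin{equation}\label{eq:conj}
\varphi_\theta(w_h)=\sigma(\theta,\hat h)\,\sigma(\theta h,w)\,\sigma(\theta,\hat h)^{-1}.
\end{equation}
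In particular $\varphi_1(w_{g_1})=q_1$. The geodesic $\hat g_2$ stays in $D$, and it leaves $B(g_1,\rho)$ for good before it enters $B(g_2,\rho)$. Therefore $\sigma(1,\hat g_2)=q_1^aq_2^{a'}$ for some integers $a,a'$, and $\varphi_1(w_{g_2})=q_1^aq_2q_1^{-a}$. So $\varphi_1$ maps onto $Q$.

Let $\theta\ne1$, and let $J_\theta$ be the preimage of the centre of $Q$ under $\varphi_\theta$. By the claim, there is $h\in\Sigma$ with $\theta h\notin\Sigma$. By \eqref{eq:conj}, the element $w_h$ lies in $J_\theta$, while $\varphi_1(w_h)$ is not central. Hence the normal subgroup $\varphi_1(J_\theta)$ is all of $Q$. Since $\ker\varphi_\theta$ contains $[J_\theta,J_\theta]$ and $Q$ is perfect, $\varphi_1(\ker\varphi_\theta)=Q$.

If $\varphi_1$ maps two normal subgroups onto $Q$, then it maps their intersection onto $Q$, because the intersection contains their commutator. By \eqref{eq:conj}, all but finitely many $\varphi_\theta$ are trivial. Thus $J=\bigcap_{\theta\ne1}\ker\varphi_\theta$ satisfies (2).
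\end{proof}

We shall copy a finite part of $\Theta$ into two finite $\Gamma$-sets of coprime sizes. These are provided by the following lemma.

\begin{lemma}\label{lem:affine}
Let $P\subset\Theta$ be finite. For every sufficiently large prime $p\equiv1\pmod4$, there are an action of $\Theta$ on $\Omega=\FF_p^b$ by even permutations and a point $\alpha_0\in\Omega$ such that
\begin{enumerate}
\item $T$ acts as the full group of translations;
\item the map $\theta\mapsto\alpha_0\theta$ is injective on $P$;
\item for every $i$ and every $c\in C_i$, there is $\alpha\in\Omega$ such that $\alpha c\ne\alpha$ and the orbit $\alpha\Lambda_i$ is disjoint from $\alpha_0P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=[\Gamma:L_0]$, and let $p>t$. By the Schur--Zassenhaus theorem, $T/T^p\cong\FF_p^b$ has a complement in $\Theta/T^p$. The action on the cosets of this complement is an affine action on $\FF_p^b$, and it satisfies (1). The linear part of $\theta$ is the reduction modulo $p$ of the matrix in $\GL_b(\ZZ)$ by which $\theta$ conjugates $T$.

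The determinant of this matrix is $\pm1$, which is a square in $\FF_p$. Translations and transvections have odd order, so they are even permutations. Since the transvections generate $\SL_b(\FF_p)$, every affine map with square determinant is even.

By Lemma~\ref{lem:theta}(1), for large $p$ all elements of $\Theta\setminus T$ have non-trivial linear part. For large $p$, the finitely many non-trivial elements of $PP^{-1}\cap T$ act non-trivially as well. A non-trivial affine map fixes at most $p^{b-1}$ points. So if $p>|P|^2$, some point $\alpha_0$ is fixed by no non-trivial element of $PP^{-1}$. This gives (2).

By Lemma~\ref{lem:theta}(2), the orbits of $\Lambda_i$ have at most $tp^{b-1}$ points. Hence at most $|P|tp^{b-1}$ points have an orbit that meets $\alpha_0P$. Since $c\notin L_0$, it fixes at most $p^{b-1}$ points. Thus (3) holds when $p>|P|t+1$.
\end{proof}

\section{Construction}\label{sec:last}

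We keep the notation of Section~\ref{sec:voltage}, and first prove the following.

\begin{theorem}\label{theo:group}
For every finite simple group $G$ of sufficiently large rank there is a subgroup $N$ of $\Gamma$ such that $\Norm_\Gamma(N)=H$, $H/N\cong G$, and $N$ contains no conjugate of an element of $C_1\cup\dots\cup C_r$.
\end{theorem}

\subsection{The voltage assignment}

Fix finite generating sets of the $\Lambda_i$ that are closed under inversion. Let $\ell\ge1$ bound the lengths, as words in $S$, of these generators, of the $\gamma_i$, of the elements of $J_0$, and of the relators. Let $P$ be a ball in $\Theta$, centred at $1$, that contains every point within distance $\ell$ of $\Theta_0$.

Apply Lemma~\ref{lem:affine} to $P$ with two distinct primes. We obtain $\Gamma$-sets $\Omega$ and $\Omega'$ of coprime odd sizes, with base points $\alpha_0$ and $\alpha_0'$. The group $L_0$ is transitive on each of them, and hence on $\Omega\times\Omega'$. So far nothing depends on $G$.

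Now let $G$ be the quotient of $G(V)$ by its centre, where $\dim V$ is large enough for Lemma~\ref{lem:decomp} to give
\[
V=\bigoplus_{\alpha\in\Omega}Y_\alpha\ \oplus\bigoplus_{\beta\in\Omega'}Y'_\beta .
\]
Here the $Y_\alpha$ are copies of $Y$, and the $Y'_\beta$ are copies of $Y'$. Permuting the summands defines a homomorphism $\pi\colon\Gamma\to G(V)$ that is trivial on $L$.

Put $E=Y\oplus Y'$, and take $\sigma$ and $J$ from Lemma~\ref{lem:local}. For $\theta\in P$ let
\[
E_\theta=Y_{\alpha_0\theta}\oplus Y'_{\alpha_0'\theta},
\]
which we identify with $E$. By Lemma~\ref{lem:affine}(2), distinct $E_\theta$ have no summand in common. If $\theta$ and $\theta\gamma$ both lie in $P$, then $\pi(\gamma)$ maps $E_\theta$ onto $E_{\theta\gamma}$, respecting the identifications.

Let $X$ be the set of right cosets of $H$, and let $x_0=H$. The action of $\Gamma$ on $X$ factors through $\Theta$. For $x\in X$ and $\gamma\in\Gamma$, define $\delta(x,\gamma)\in G(V)$ as follows. It acts as $\sigma(\theta,\gamma)$ on $E_\theta$ for each $\theta\in P$ with $x_0\theta=x$, and it acts trivially on all other summands. Label the darts of $X$ by
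\[
\xi(x,s)=\delta(x,s)\,\pi(s).
\]

\begin{lemma}\label{lem:xi}
The labelling $\xi$ extends to a voltage assignment on $X$ with values in $G(V)$. If $\gamma$ has length at most $\ell$, then
\begin{equation}\label{eq:xi}
\xi(x,\gamma)=\delta(x,\gamma)\,\pi(\gamma).
\end{equation}
Moreover, $\xi(x_0,J)=G(E_1)$, and $\xi(x,J)=1$ for every $x\ne x_0$.
\end{lemma}

\begin{proof}
Let $\gamma=s_1\cdots s_m$ with $m\le\ell$, and put $u_j=s_1\cdots s_{j-1}$. The product of the labels along the walk from $x$ that spells this word is
\[
\Bigl(\prod_{j=1}^m\pi(u_j)\,\delta(xu_j,s_j)\,\pi(u_j)^{-1}\Bigr)\pi(\gamma).
\]
The element $\delta(xu_j,s_j)$ can be non-trivial only on those $E_{\theta'}$ with $\theta'\in\Theta_0$ and $x_0\theta'=xu_j$. For such a $\theta'$, the point $\theta=\theta'u_j^{-1}$ lies in $P$ and satisfies $x_0\theta=x$. So the $j$-th factor acts as $\sigma(\theta u_j,s_j)$ on each $E_\theta$ with $x_0\theta=x$, and trivially on the other summands. The product in brackets is therefore $\delta(x,\gamma)$.

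For a relator, both $\delta(x,\gamma)$ and $\pi(\gamma)$ are trivial. Hence $\xi$ is a voltage assignment, and \eqref{eq:xi} holds.

On $L$, both $\xi(x,\cdot)$ and $\delta(x,\cdot)$ are homomorphisms. They agree on $J_0$ by \eqref{eq:xi}, and hence on $J$. The last assertion now follows from Lemma~\ref{lem:local}(2).
\end{proof}

\subsection{The voltage group}

For $x\in X$, let $G_x$ be the image of the stabiliser of $x$ under $\xi(x,\cdot)$. Then
\begin{equation}\label{eq:Gx}
\xi(x,s)^{-1}\,G_x\,\xi(x,s)=G_{xs}.
\end{equation}

\begin{lemma}\label{lem:onto}
$G_{x_0}=G(V)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:xi}, $G(E_1)\le G_{x_0}$. If $\theta$ and $\theta s$ lie in $P$, then $\delta(x_0\theta,s)$ normalises $G(E_\theta)$, and $\pi(s)$ conjugates $G(E_\theta)$ to $G(E_{\theta s})$. Since the ball $P$ is connected, \eqref{eq:Gx} gives
\[
G(E_\theta)\le G_{x_0\theta}\qquad\text{for all }\theta\in P .
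\]
Consequently $\delta(x,s)\in G_x$ for every dart $(x,s)$, and \eqref{eq:Gx} becomes $\pi(s)^{-1}G_x\pi(s)=G_{xs}$. In particular, $\pi(H)$ normalises $G_{x_0}$.

The subgroup $L_0$ of $H$ is transitive on $\Omega\times\Omega'$. Conjugating $G(E_1)$ by $\pi(L_0)$, we find that $G_{x_0}$ contains $G(Y_\alpha\oplus Y'_\beta)$ for all $\alpha\in\Omega$ and $\beta\in\Omega'$. Starting with one such pair and adjoining one summand at a time by Lemma~\ref{lem:glue}, we obtain $G(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:group}]
Let $N$ consist of all $\gamma\in H$ for which $\xi(x_0,\gamma)$ is central in $G(V)$. Then $N$ is normal in $H$, and $H/N\cong G$ by Lemma~\ref{lem:onto}. For $\gamma,c\in\Gamma$ and $x=x_0\gamma$, the definition of a voltage assignment shows that
\begin{equation}\label{eq:N}
\gamma c\gamma^{-1}\in N\iff xc=x\text{ and }\xi(x,c)\text{ is central.}
\end{equation}

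If $\gamma\notin H$, then $x\ne x_0$, so $\gamma J\gamma^{-1}\le N$ by Lemma~\ref{lem:xi}. The same lemma shows that $J\not\le N$. Thus $\gamma$ does not normalise $N$, and $\Norm_\Gamma(N)=H$.

Now let $c\in C_i$, and take $\alpha$ as in Lemma~\ref{lem:affine}(3). Write $c$ as a product of generators of $\Lambda_i$ followed by $\gamma_i$. All these factors have length at most $\ell$. By \eqref{eq:xi}, if $u$ is such a factor and $\alpha^*\notin\alpha_0P$, then $\xi(x,u)$ maps $Y_{\alpha^*}$ onto $Y_{\alpha^*u}$ for every $x$. As $\alpha\Lambda_i$ avoids $\alpha_0P$, we can apply this to each factor in turn. It follows that $\xi(x,c)$ maps $Y_\alpha$ onto $Y_{\alpha c}\ne Y_\alpha$. So $\xi(x,c)$ is not central for any $x$, and by \eqref{eq:N} no conjugate of $c$ lies in $N$.
\end{proof}

\subsection{The polytopes}

It remains to deduce the results stated in Section~\ref{sec:stg}.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
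Take $\mU$, $\mT$, $\Gamma$ and $H$ as in Lemma~\ref{lem:tree}, and $C_1,\dots,C_r$ as in Proposition~\ref{pro:cosets}. They satisfy the hypotheses of Section~\ref{sec:voltage}. Let $N$ be given by Theorem~\ref{theo:group}, and put $\mQ=\mU/N$. This is a finite polytope by Proposition~\ref{pro:cosets}.

By Lemma~\ref{lem:tree}(1), $\Aut(\mQ)=H/N\cong G$. The symmetry type graph of $\mQ$ is therefore $\mU/H=\mX$. A flag of $\mQ$ and a flag of $\mP$ over the same flag of $\mX$ lift to flags in the same $H$-orbit of $\mU$. Both coverings are isomorphisms on facets, so (3) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
The polytope of rank $1$ is non-degenerate and compatible with $\mX$. By Lemma~\ref{lem:cover}, there is then a finite non-degenerate regular $(n-1)$-polytope $\mK$ compatible with $\mX$. Compatibility here means that $\mK$ covers every facet of $\mX$.

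Given any such $\mK$, the same lemma yields a finite regular $n$-polytope $\mP$ with facets $\mK$ whose monodromy group acts on $\mX$. Identify the flags of $\mP$ with $\Mon(\mP)$, so that $\Aut(\mP)$ acts by left multiplication. Then $\mX\cong\mP/G_0$, where $G_0$ is the stabiliser in $\Mon(\mP)$ of a flag of $\mX$. Theorem~\ref{theo:main} now applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
The bi-colouring in (1) shows that $\mK$ covers every facet of $2^n_\mI$. So (1) implies (2) by Corollary~\ref{cor:all}, and clearly (2) implies (3).

Assume (3), and let $A$, $A'$ and $A''$ be as in \eqref{eq:A}. Choose a polytope $\mQ$ as in (3) whose simple group $G$ has order greater than $|A|!$. Colouring the flags of one facet by their $G$-orbits gives the required bi-colouring.

Since all facets are isomorphic to $\mK$, the subgroup $\langle r_0,\dots,r_{n-2}\rangle$ of $\Mon(\mQ)$ is $A$, and it acts freely on flags. Let $C\le A'$ be normal in $A$. As $r_{n-1}$ centralises $A'$, the group $C$ is normal in $\Mon(\mQ)$. Let $M_0$ be a flag stabiliser in $\Mon(\mQ)$, and let $M_1$ be its normaliser. Then $M_1$ has index $2$ and $M_1/M_0\cong G$. The group $C\cap M_1$ embeds in $G$ as a proper normal subgroup, so it is trivial. Hence $|C|\le2$, and $C$ is central in $\Mon(\mQ)$. But then $C\le M_1$, so $C=1$. This proves (D1).

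Suppose that (D2) fails. By regularity, every facet of $\mK$ then contains every vertex of $\mK$. Adjacent facets of $\mQ$ therefore have the same vertices, so $\mQ$ has at most $|A|$ vertices. Since $G$ is simple and $|G|>|A|!$, it fixes each of them. There are only two flag orbits, so $\mQ$ has two vertices and all its $2$-faces are digons. Thus $r_0$ commutes with $r_1$, and $\langle r_0\rangle\le A'$ is normal in $A$. This contradicts (D1).
\end{proof}

\end{document}
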